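\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\mP}{\mathbb P}
\newcommand{\e}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\sH}{\mathsf H}
\newcommand{\sM}{\mathsf M}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sI}{\mathsf I}
\newcommand{\mom}{\mathsf p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fn}{\mathfrak n}
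\newcommand{\ff}{\mathfrak f}
\newcommand{\Dt}{\mathrm D_t}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\rd}{\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Navier--Stokes limit with a Bose--Einstein condensate]{Incompressible Navier--Stokes limit from a nonlinear quantum Fokker--Planck equation with a Bose--Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the conservative nonlinear Fokker--Planck equation for bosons below the critical temperature, on the three-dimensional torus. In this phase the distribution is a measure. It has a Dirac mass at an unknown momentum $u(t,x)$ and a regular part that blows up like $|p-u|^{-2}$. For small data that are analytic in space and satisfy compatibility conditions, we construct global solutions near every condensed equilibrium, with bounds independent of the Knudsen number $\e$. We then prove the incompressible hydrodynamic limit, with error $O(\e)$ for the slow variables, uniformly for all $t\ge0$ and for ill-prepared data. The limit is not the Navier--Stokes--Fourier system of the normal phase. The temperature fluctuation vanishes, the condensate is transported without diffusion, and the viscosity is proportional to the square of the normal fraction.
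\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fluid limits of quantum kinetic equations have so far been proved around bounded Bose--Einstein or Fermi--Dirac equilibria. There the limit system has the same form as for a classical gas, and the statistics enter only through its coefficients. A Bose gas has a second phase, in which a positive fraction of the particles occupies a single momentum. This paper derives the hydrodynamics of that phase from a kinetic equation.

We use the model of Choi, Hwang and Hyun \cite{CHH1,CHH2}. For bosons in the diffusive scaling it reads
\begin{equation}\label{eq:model}
\e\pa_tf+p\cdot\nabla_xf=\frac\rho\e\nabla_p\cdot J,\qquad J=\Theta\nabla_pf+(p-u)f(1+f),\qquad \rho=\int f\,\rd p.
\end{equation}
The quantum parameter has been set to one by rescaling $f$, $t$ and $\e$. The fields $u$ and $\Theta$ are determined by $\int J\,\rd p=0$ and $\int(p-u)\cdot J\,\rd p=0$, which express conservation of momentum and energy. At unit temperature, the bounded equilibria have density less than
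\[
\rho_c:=\int_{\R^3}B(p)\,\rd p,\qquad B(p):=\big(e^{|p|^2/2}-1\big)^{-1}.
\]
This is the range covered in \cite{CHH1,CHH2}. If the density is $\rho_0=\rho_c+n_0$ with $n_0>0$, the equilibrium at rest is the measure $B\,\rd p+n_0\delta_0$.

We therefore consider measures with an atom at the bulk velocity. A \emph{condensed solution} is a nonnegative measure $\ff=f(t,x,p)\,\rd p+n(t,x)\delta_{u(t,x)}$ such that $J$, computed from $f$ on $\{p\ne u\}$, is integrable against $1+|p|$, and
\begin{equation}\label{eq:measure}
\e\pa_t\ff+p\cdot\nabla_x\ff=\frac\rho\e\nabla_p\cdot\Big(J\,\rd p-\Big(\int J\,\rd p\Big)\delta_u\Big),\qquad
\int(p-u)\cdot J\,\rd p=0,\qquad \rho=n+\int f\,\rd p,
\end{equation}
in the sense of distributions. The formula for $J$ does not define the flux on the atom, and the value in \eqref{eq:measure} is the only one that conserves momentum. For $n=0$ and smooth $f$, \eqref{eq:measure} forces $\int J\,\rd p=0$ and reduces to \eqref{eq:model}.

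\subsection{Main results}

Let $x\in\T^3=(\R/2\pi\mathbb Z)^3$ and $0<\e\le1$, and fix $n_0>0$. For $q\in\R^3$ set
\begin{gather*}
\mu=B(1+B),\qquad \eta=1+2B,\qquad \phi=q\sqrt\mu,\qquad \psi=\tfrac12|q|^2\sqrt\mu,\qquad A=\big(q\otimes q-\tfrac13|q|^2\mathbb I_3\big)\sqrt\mu,\\
\cA=\nabla_q+\tfrac12q\eta,\qquad \cA^*=-\nabla_q+\tfrac12q\eta,\qquad L=\cA^*\cdot\cA,\qquad \ell(g)=\int\sqrt\mu\,g\,\rd q.
\end{gather*}
Near the origin $\sqrt\mu\sim2|q|^{-2}$. Hence $\sqrt\mu\notin L^2$ and $\phi\in L^2\setminus H^1$, while $\psi$ is a Schwartz function with $\psi(0)=1$. We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the inner product and norm of $L^2(\R^3_q)$, and
\[
\cV=\{g\in H^1:|q|g\in L^2\},\qquad \cD=\{g\in H^2:|q|^2g\in L^2\},\qquad \cD_0=\{g\in\cD:g(0)=0\}.
\]

We describe the solution in the frame of the condensate:
\begin{equation}\label{eq:ansatz}
u=\e U,\qquad \rho=\rho_0+\e\sigma,\qquad \Theta=1+\e\theta,\qquad f(t,x,u+q)=B(q)+\e\sqrt{\mu(q)}\,g(t,x,q).
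\end{equation}
Here $g\in\cD$ and $\theta=g|_{q=0}$, so that $f\sim2\Theta|p-u|^{-2}$ near $p=u$. This relation cancels the nonintegrable singularity of $J$. Put $w=g-\theta\psi\in\cD_0$. Then $n=n_0+\e(\sigma-\ell(g))$ and $J=\e\sqrt\mu\,j$, where
\[
j=\cA w+\e\Gamma(g,g),\qquad \Gamma(g,h):=\phi\,gh-g(0)\cA^*h.
\]
We use the moments and the sound speed
\[
m=\la g,\phi\ra,\qquad e=\tfrac23\la g,\psi\ra,\qquad \Pi=\la g,A\ra,\qquad Q=\tfrac13\la g,|q|^2\phi\ra,\qquad c^2=\frac5{9\rho_0}\int|q|^2B\,\rd q.
\]
With $\Dt=\pa_t+U\cdot\nabla_x$, equation \eqref{eq:measure} becomes (see Lemma \ref{lem:cons})
\begin{equation}\label{eq:sys}
\begin{cases}
\Dt g+\e^{-1}q\cdot\nabla_xg+(\Dt U+\e^{-1}q\cdot\nabla_xU)\cdot(\phi+\e\cA^*g)=-\e^{-2}\rho\,\cA^*\cdot j,\\
n\,\Dt U=\e^{-2}\rho\,\ell(j),\\
\pa_t\rho+\nabla_x\cdot(\rho U+m)=0,\qquad \la j,\phi\ra=0.
\end{cases}
\end{equation}
A bar denotes the average over $\T^3$. The normalized total momentum and excess energy are
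\[
\cP=\overline{\rho U+m},\qquad \cE=\overline{e+\tfrac\e3(2U\cdot m+\rho|U|^2)}.
\]

We call $(g_\ini,U_\ini,\sigma_\ini)$ \emph{admissible} if $f\ge0$, $\la j,\phi\ra=0$ and $\cP=\cE=0$ at $t=0$, and if the value $g'_\ini$ of $\e^2\pa_tg|_{t=0}$ computed from \eqref{eq:sys} lies in $\cV$. The conditions $\cP=\cE=0$ fix the Galilean frame and the reference temperature. The last one is a compatibility condition at $q=0$. For a function of $x$ with values in a normed space $X$, let $|F|_{r,X}=\sum_ke^{r|k|}\|\widehat F_k\|_X$. We omit $X$ when it is finite-dimensional.

\begin{theorem}\label{thm:global}
Let $n_0,r>0$. There are $\delta,\lambda,C>0$, independent of $\e\in(0,1]$, with the following property. If the data are admissible and
\[
\delta_\ini:=|g_\ini|_{4r,\cD}+|g'_\ini|_{4r,\cV}+|U_\ini|_{4r}+|\sigma_\ini|_{4r}\le\delta,
\]
then \eqref{eq:sys} has a global solution, unique in a small ball of the space defined in Section \ref{sec:global}. It gives a condensed solution of \eqref{eq:measure} with $f\ge0$ and $n\ge n_0/2$. Moreover,
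\begin{gather}
\sup_{t\ge0}\big\{e^{2\lambda t}(|g|_{r,\cD}+|U|_r)+|\sigma|_r\big\}\le C\delta_\ini,\label{eq:sup}\\
\int_0^\infty e^{4\lambda t}\big(|w|_{r,\cD}^2+|j|_{r,\cV}^2+|\e^2\pa_tU|_r^2\big)\,\rd t\le C\e^2\delta_\ini^2.\label{eq:L2}
\end{gather}
As $t\to\infty$, $\ff$ converges exponentially fast to a steady state $B\,\rd p+n_\infty(x)\delta_0$.
\end{theorem}

Every measure $B\,\rd p+n(x)\delta_0$ is a steady state, so $n_\infty$ need not be constant. Next, let $\mP$ be the Leray projection, and define
\[
\fu^\e=\frac{\mP(\rho U+m)}{\rho_0},\qquad \fn^\e=\sigma-\frac e{c^2},\qquad
\nu=\Big(\frac{\rho_c}{\rho_0}\Big)^2\nu_c,\qquad \nu_c=\frac{\la A,L^{-1}A\ra}{10\rho_c^2}>0.
\]

\begin{theorem}\label{thm:limit}
In the setting of Theorem \ref{thm:global}, let $(\fu,\fn)$ be the smooth solution of
\begin{equation}\label{eq:limit}
\pa_t\fu+\fu\cdot\nabla_x\fu+\nabla_x\mathfrak p=\nu\Delta_x\fu,\qquad \nabla_x\cdot\fu=0,\qquad \pa_t\fn+\fu\cdot\nabla_x\fn=0
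\end{equation}
with initial data $(\fu^\e,\fn^\e)|_{t=0}$. Then, for every $s\ge0$,
\begin{equation}\label{eq:rate}
\sup_{t\ge0}\big(\|\fu^\e-\fu\|_{H^s}+\|\fn^\e-\fn\|_{H^s}\big)\le C_s\,\e.
\end{equation}
Suppose in addition that $(\fu^\e,\fn^\e)|_{t=0}$ converges in $L^2$ as $\e\to0$, and let $(\fu,\fn)$ now solve \eqref{eq:limit} with the limiting data. Then, in the sense of distributions, $U\to\fu$, $\theta\to0$, $(n-n_0)/\e\to\fn$, and
\[
\frac{\ff-B\,\rd p-n_0\delta_0}{\e}\longrightarrow(\fu\cdot p)\,\mu(p)\,\rd p+\fn\,\delta_0-n_0\,\fu\cdot\nabla_p\delta_0.
\]
\end{theorem}

\begin{remark}
The constant $\nu_c$ is the viscosity formula of \cite{CHH2} evaluated at the critical equilibrium. The Fourier equation of \cite{CHH2} does not survive the transition. In the condensed phase the pressure depends on the temperature alone. The Boussinesq relation therefore forces the temperature fluctuation to vanish, and no gradient is left to drive a diffusive flux. The condensate carries inertia but no stress, and it also increases the collision frequency. Each of these effects contributes one factor $\rho_c/\rho_0$ to $\nu$.
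\end{remark}

\begin{remark}
Local equilibria $f=B((p-u)/\sqrt\Theta)$ satisfy the hypotheses whenever $(U_\ini,\theta_\ini,\sigma_\ini)$ is small in $|\cdot|_{5r}$ and $\cP=\cE=0$. Indeed, $\Theta\mapsto B(q/\sqrt\Theta)/\sqrt\mu$ is holomorphic near $1$ with values in the Schwartz space, $j=0$, and $q\otimes\phi\in\cV$. No incompressibility or Boussinesq condition is imposed on the data.
\end{remark}

\begin{remark}
The results concern small analytic perturbations with $n_0>0$ fixed. They do not cover the critical case $n_0=0$ or the formation of the condensate. We do not expect well-posedness in Sobolev spaces, because the condensate has no pressure and its acceleration depends on its density. A formal linearization at a state with nonzero acceleration gives growth rates of order $|k|^{1/2}$. This instability is neither proved nor used here.
\end{remark}

\subsection{Related results}

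For \eqref{eq:model} and its fermionic version, global solutions near bounded equilibria were constructed in \cite{CHH1}, and the Navier--Stokes--Fourier limit was proved in \cite{CHH2}. The same limit is known for the Boltzmann--Fermi--Dirac equation \cite{JXZ22} and for the Boltzmann--Bose--Einstein equation above the critical temperature \cite{HJZ}. Gervais \cite{Ger26} gave a quantitative abstract theory in the tradition of Bardos and Ukai \cite{BU91}. It assumes a five-dimensional null space containing the density mode. Here that mode has infinite norm. Quantum Fokker--Planck equations with prescribed coefficients were studied near bounded equilibria in \cite{NS07,APT26}.

The rigorous theory of condensation is mostly spatially homogeneous. For the isotropic Nordheim equation see \cite{Lu13,EV15,LL26}. For bosonic Fokker--Planck equations with prescribed coefficients, blow-up was proved by Toscani \cite{Tos12}. Continuation by measures and the universal singular profile were studied in \cite{CHR20,Hop24}. In those works the position of the atom is known in advance. The closest space-dependent result that we know is due to Arkeryd and Nouri \cite{AN15}, who couple a Gross--Pitaevskii equation to a kinetic equation for excitations near equilibrium.

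Fluid equations with a condensate have been derived formally in \cite{ZNG99,All09,JT18}. Those models include a mean-field interaction and lead to two-fluid systems, whereas \eqref{eq:model} has the thermodynamics of an ideal gas. To our knowledge, Theorem \ref{thm:limit} is the first rigorous hydrodynamic limit in which the kinetic solution contains a condensate.

\subsection{Strategy of the proof and organization of the paper}

The operator $L$ has an inverse-square potential, and the nonlinearity $\Gamma$ is of the same strength at $q=0$. Moreover, the position and the amplitude of the singularity are unknowns. We thus have a free boundary problem in momentum space. The force $\ell(j)$ on the condensate is not controlled by the entropy dissipation $\|j\|^2$, so energy estimates alone do not close.

The main step is a maximal regularity estimate for the coupled system of cloud and condensate, uniform in the spatial frequency. We obtain it by cutting the singular modes at the kinetic scale $(|z|+|\xi|^{2/3})^{-1/2}$ and applying a hypoelliptic estimate of the type in \cite{Bou02} to the rest. At bounded frequencies we use the coupling between transport and dissipation, as in \cite{SK85}.

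The moving frame loses one derivative in $x$. As in \cite{Nis78,Che04}, we pay for it with the radius of analyticity. We expand the weight $\exp(r|k|(1+e^{-\lambda t}))$ in its Taylor series. Each term is then a pure exponential in time, and constant-coefficient resolvent estimates suffice for all times. In the limit, acoustic waves are removed by integration by parts in time, following \cite{Sch94,LM98}.

Section \ref{sec:structure} treats the structure of the equation, and Section \ref{sec:res} the resolvent. Theorems \ref{thm:global} and \ref{thm:limit} are proved in Sections \ref{sec:global} and \ref{sec:limit}. Implicit constants may depend on $n_0$ and $r$, but never on $\e$.

\section{Structure of the equation in the frame of the condensate}\label{sec:structure}

\subsection{The collision operator}

We have $\cA g=\sqrt\mu\nabla(g/\sqrt\mu)$ and $\cA^*g=-\nabla(\sqrt\mu g)/\sqrt\mu$. Since $\nabla B=-q\mu$,
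\[
\cA\psi=\phi,\qquad \la\phi_i,\phi_k\ra=\rho_c\delta_{ik},\qquad \int|q|^4\mu\,\rd q=9\rho_0c^2.
\]
From $\eta=\coth(|q|^2/4)$ we see that $\frac12q\eta-2q/|q|^2$ and $\phi-2q/|q|^2$ are smooth, and that
\[
L=-\Delta+\frac2{|q|^2}+\frac{|q|^2}4+\Phi,\qquad \Phi\in L^\infty.
\]

\begin{lemma}\label{lem:op}
\begin{enumerate}
\item[(a)] On $\cV$ we have $\|\cA^*g\|+\||q|^{-1}g\|\lesssim\|g\|_\cV\simeq\|\cA g\|$ and $\int|q|^{-2}|g|\,\rd q\lesssim\|g\|^{1/2}\|g\|_\cV^{1/2}$. In particular $|\ell(g)|+|\la\cA g,\phi\ra|\lesssim\|g\|^{1/2}\|g\|_\cV^{1/2}$.
\item[(b)] The operators $\cA$, $\cA^*$ and multiplication by $\phi$ are bounded from $\cD_0$ to $\cV^3$. The self-adjoint operator $L$ with form domain $\cV$ is an isomorphism from $\cD_0$ onto $L^2$.
\item[(c)] For $j\in\cV^3$ we have $\la\cA^*\cdot j,\psi\ra=\la j,\phi\ra$ and $\la\cA^*\cdot j,\phi_i\ra=\ell(j_i)$.
\item[(d)] Let $|g|_*=\|g\|_\cV+|g(0)|$. For $g,h\in\cD$,
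\[
\|\Gamma(g,h)\|_\cV\lesssim\|g\|_\cD\|h\|_\cD,\qquad \|\Gamma(g,h)\|\lesssim\min\{|g|_*\|h\|_\cD,\ \|g\|_\cD|h|_*\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Hardy's inequality shows that $\cA$ and $\cA^*$ are bounded from $\cV$ to $L^2$. The space $C_c^\infty(\R^3\setminus\{0\})$ is dense in $\cV$, which justifies the integrations by parts below.

The formula for $L$ gives $\|g\|_\cV\lesssim\|\cA g\|+\|g\|$. The embedding $\cV\subset L^2$ is compact, and $\cA g=0$ forces $g\in\C\sqrt\mu$, hence $g=0$. Thus $\|g\|_\cV\lesssim\|\cA g\|$. Splitting at $|q|=h$ gives
\[
\int|q|^{-2}|g|\,\rd q\lesssim h^{1/2}\|g\|_\cV+h^{-1/2}\|g\|,
\]
and we optimize in $h$. Finally, $\cA^*\cdot\phi=(|q|^2\eta-3)\sqrt\mu=O(|q|^{-2})$. This proves (a). Part (c) follows by density.

If $g\in\cD_0$, Hardy's inequality on rays and in $\R^3$ gives $\||q|^{-2}g\|\le2\||q|^{-1}\nabla g\|\le4\|\nabla^2g\|$. This yields the boundedness statements in (b). Conversely, let $g\in\cV$ solve $Lg=S\in L^2$. Test with $\vartheta g$, where $\vartheta=(|q|^2+h)^{-1}$. Since $\Delta\vartheta\le2\vartheta^2$,
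\[
(2-1)\|\vartheta g\|^2\le(\|S\|+C\|g\|)\|\vartheta g\|.
\]
Letting $h\to0$ gives $|q|^{-2}g\in L^2$. Then $(-\Delta+|q|^2/4)g\in L^2$, so $g\in\cD$, and $g(0)=0$.

For (d), write
\[
\Gamma(g,h)=\phi\big(gh-g(0)h(0)\psi\big)-g(0)\cA^*\big(h-h(0)\psi\big)+g(0)h(0)\big(\phi\psi-\cA^*\psi\big).
\]
The space $\cD\subset L^\infty$ is an algebra, so (b) applies to the first two terms. In the last term the singularities $2q/|q|^2$ cancel, and $\phi\psi-\cA^*\psi\in\cV^3$. The $L^2$ bounds follow from (a).
\end{proof}

\subsection{Local conservation laws}

The solutions constructed below are smooth in $x$. They have $g\in H^1_{\rm loc}$ in time with values in $\cD$, and $U,\sigma\in C^1$.

\begin{lemma}\label{lem:cons}
A solution of \eqref{eq:sys} with this regularity satisfies
\begin{gather}
\rho\Dt U+\Dt m+m\nabla_x\cdot U+m\cdot\nabla_xU+\e^{-1}(\nabla_xe+\nabla_x\cdot\Pi)=0,\label{eq:mom}\\
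\Dt e+\tfrac53e\nabla_x\cdot U+\tfrac23\Pi:\nabla_xU+\tfrac23\e\,\Dt U\cdot m+\e^{-1}\nabla_x\cdot(\rho_0c^2U+Q)=0,\label{eq:en}
\end{gather}
and $\cP$ and $\cE$ are constant. The associated measure solves \eqref{eq:measure}. If $\|g\|_{L^\infty}$, $\|\sigma\|_{L^\infty}$ are small and $f\ge0$ initially, then $f\ge0$ for all times.
\end{lemma}

\begin{proof}
For a polynomial $Y$ we have $\la\cA^*_ig,Y\sqrt\mu\ra=\la g,\sqrt\mu\,\pa_iY\ra$. Test the first equation of \eqref{eq:sys} with $\phi$ and add the second equation. The force $\ell(j)$ cancels by Lemma \ref{lem:op}(c). Since $n+\rho_c+\e\ell(g)=\rho$, we obtain \eqref{eq:mom}. Testing with $\frac23\psi$ gives \eqref{eq:en}.

Together with the mass equation, \eqref{eq:mom} is the conservation law for $\int p\,\rd\ff=\e(\rho U+m)$. These two equations also give
\[
\frac{\rd}{\rd t}\,\overline{2U\cdot m+\rho|U|^2}=2\,\overline{\Dt U\cdot m}+2\e^{-1}\,\overline{(e\mathbb I_3+\Pi):\nabla_xU}.
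\]
By \eqref{eq:en}, $\frac{\rd}{\rd t}\bar e$ equals $-\e/3$ times the right-hand side. Hence $\cE$ is constant.

The first equation of \eqref{eq:sys} is \eqref{eq:model} on $\{p\ne u\}$ in the variables \eqref{eq:ansatz}. The flux $J$ is integrable by Lemma \ref{lem:op}. The difference of the two sides of \eqref{eq:measure} is therefore a sum of first derivatives of measures, and it is supported in $\{p=u\}$. Write a test function as
\[
\Psi=\Psi|_{p=u}+(p-u)\cdot\nabla_p\Psi|_{p=u}+\Psi_2.
\]
Cutting $\Psi_2$ off to $|p-u|\le h$ gives a function that tends to zero in $C^1$ as $h\to0$, so $\Psi_2$ does not contribute. The remaining terms are affine in $p$. They do not contribute either, by conservation of mass and momentum.

For the last claim, $f>0$ on $|p-u|\le1$ by smallness. The negative part $f_-$ is thus bounded, rapidly decreasing, and supported away from the singularity. Multiplying \eqref{eq:model} by $-f_-$ and integrating gives
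\[
\frac{\e^2}2\frac{\rd}{\rd t}\iint f_-^2\le3\iint\rho\Big(\frac{f_-^2}2-\frac{f_-^3}3\Big)\le C\iint f_-^2.
\]
Hence $f_-=0$.
\end{proof}

\subsection{The linearized system}

In Sections \ref{sec:res} and \ref{sec:global} we use the kinetic time $\tau=t/\e^2$, and we set
\[
Z=g+U\cdot\phi=w+\theta\psi+U\cdot\phi,\qquad \mom=\rho_0U+m.
\]
We study the following linear system with sources $(S,F,N,G)$:
\begin{equation}\label{eq:lin}
\begin{cases}
\pa_\tau Z+\e q\cdot\nabla_xZ+\rho_0\cA^*\cdot j+\bar e\,\psi+\bar\mom\cdot\phi=S,\\
n_0\pa_\tau U-\rho_0\ell(j)+n_0\bar\mom=F,\\
j=\cA w+N,\qquad \la j,\phi\ra=0,\\
\pa_\tau\sigma+\e\nabla_x\cdot\mom=\e^2\nabla_x\cdot G.
\end{cases}
\end{equation}
The averages $\bar e$ and $\bar\mom$ are an artificial damping of the zero Fourier mode. They will be removed by the conservation laws. The natural norm of $W=(Z,U)$ is given by $\|W\|^2=\|Z\|^2+n_0|U|^2$. Note that $|\theta|\lesssim\|W\|+\|w\|$.

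\section{Resolvent estimates}\label{sec:res}

For $z\in\C$ and $\xi\in\R^3$ set
\[
\Lambda=1+|z|^{1/4}+|\xi|^{1/3},\qquad K=\la\xi\ra^{1/6},
\]
where $\la y\ra=(1+|y|^2)^{1/2}$. Then $K^2\lesssim\Lambda$.

\subsection{The cloud with a fixed singularity}

\begin{lemma}\label{lem:scalar}
There is $c_0>0$ such that, if $\Re z\ge-c_0$, $w\in\cD_0$ and $S=(z+i\xi\cdot q)w+\rho_0Lw$, then
\[
\|w\|_\cD+\Lambda\|w\|_\cV+(\Lambda^2+|\Re z|)\|w\|\lesssim\|S\|.
\]
\end{lemma}

\begin{proof}
Testing with $w$ gives $|\Re z|\|w\|^2+\|w\|_\cV^2\lesssim\|S\|\|w\|$.

Let $y=\Im z+\xi\cdot q$, $b=1+|\xi|^{2/3}$ and $\chi=y(y^2+b^2)^{-1/2}$, so that $|\nabla\chi|\le b^{1/2}$. Testing with $\chi w$ and taking imaginary parts,
\[
\int_{|y|\ge b}|y||w|^2\lesssim\|S\|\|w\|+b^{1/2}\|\nabla w\|\|w\|.
\]
If $|\xi|\ge1$, the slab $\{|y|\le b\}$ has width $O(b^{-1/2})$. The trace inequality then gives $b\int_{|y|\le b}|w|^2\lesssim b^{1/2}\|\nabla w\|\|w\|$. If $|\xi|\le1$, the same integral is at most $2\|w\|^2$. In both cases Young's inequality yields
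\[
\int(|y|+b)|w|^2\lesssim\|S\|\|w\|.
\]
Since $|\Im z|^{1/2}\lesssim|y|+b+|q|^2$, we get $\Lambda^2\|w\|\lesssim\|S\|$, and then $\Lambda\|w\|_\cV\lesssim\|S\|$.

Finally, test with $Lw$. We have $\Re\la i\xi\cdot q\,w,Lw\ra=\Re\la i\xi w,\cA w\ra$, which is $O(|\xi|\Lambda^{-3}\|S\|^2)=O(\|S\|^2)$. Thus $\|Lw\|\lesssim\|S\|$, and Lemma \ref{lem:op}(b) concludes the proof.
\end{proof}

\subsection{The coupled system}

Take the Fourier--Laplace transform of the first three lines of \eqref{eq:lin}, with $\xi=\e k$:
\begin{equation}\label{eq:res}
(z+i\xi\cdot q)Z+\rho_0\cA^*\cdot j=S,\qquad n_0zU-\rho_0\ell(j)=F,\qquad j=\cA w+N,\qquad \la j,\phi\ra=0.
\end{equation}
When $\xi=0$, the terms $e\psi+\mom\cdot\phi$ and $n_0\mom$ are added to the first two left-hand sides. Put
\[
R=\|S\|+K|F|+\|N\|_\cV+\Lambda\|N\|,\qquad
d=\begin{cases}\min\{1,|z|+|\xi|\},&\xi\ne0,\\ 1,&\xi=0.\end{cases}
\]
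Note that $d\ge\e$ for $\xi\in\e\mathbb Z^3$.

\begin{proposition}\label{prop:res}
There is $C>0$ such that the following holds for all sufficiently small $\lambda>0$, with $\gamma=\lambda\e^2$. If $\xi\in\e\mathbb Z^3$ and $\Re z\ge-2\gamma$, then \eqref{eq:res} has a unique solution $(w,\theta,U)\in\cD_0\times\C\times\C^3$. The solution operator is holomorphic in $z$, and
\begin{equation}\label{eq:main}
\|w\|_\cD+\Lambda\|w\|_\cV+d\Lambda|\theta|+K(d+|z|)|U|+|\Re z|\|Z\|\le C\big(R+\la z\ra^{-1}\|w\|_\cV\big).
\end{equation}
Moreover $\|w\|_\cV\le CR/\e$, and $\|w\|_\cV\le CR$ if $\xi=0$.
\end{proposition}

\begin{proof}
Pair the first equation with $Z$ and the second with $U$. By Lemma \ref{lem:op}(c) and the constraint, the force and the $\theta$-term cancel. This gives, for some $c_1>0$,
\begin{equation}\label{eq:energy}
\Re z\,\|W\|^2+c_1\|w\|_\cV^2\le C\|N\|^2+\|S\|\|Z\|+|F||U|.
\end{equation}
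If $\xi=0$, the left-hand side also contains $\frac32|e|^2+|\mom|^2$. Write $Z_0=\theta\psi+U\cdot\phi$, and let $R_*$ be a large constant to be fixed.

\medskip\noindent\textbf{Step 1. High frequencies: reduction to a bound on $U$.}
Assume $|z|+|\xi|\ge R_*$ and put $h=(|z|+|\xi|^{2/3})^{-1/2}$. Then $h$ is small and $h^{-1/2}\lesssim\Lambda\lesssim h^{-1}$. Let $\chi_h$ be a smooth radial cutoff, equal to $1$ on $|q|\le h$ and supported in $|q|\le2h$. Define
\[
\tilde w=w+(1-\chi_h)Z_0\in\cD_0,\qquad T=R+h^{-1/2}|\theta|+h^{-3/2}|U|.
\]
Then $Z=\tilde w+\chi_hZ_0$. Since $\psi=O(1)$ and $\phi=O(|q|^{-1})$ near the origin, with the corresponding bounds on derivatives,
\[
h^{-2}\|\chi_hZ_0\|+\|(1-\chi_h)Z_0\|_\cD\lesssim T,\qquad \|(1-\chi_h)Z_0\|_\cV\lesssim|\theta|+hT.
\]
On the support of $\chi_h$ we have $|z+i\xi\cdot q|\lesssim h^{-2}$. So $\tilde w$ solves the equation of Lemma \ref{lem:scalar} with a source of size $O(T)$, and
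\begin{equation}\label{eq:wt}
\|\tilde w\|_\cD+\Lambda\|\tilde w\|_\cV+(\Lambda^2+|\Re z|)\|\tilde w\|\lesssim T.
\end{equation}
For $\xi=0$ the added terms have size $\|W\|\lesssim\|\tilde w\|+h^{3/2}T$. They can therefore be absorbed, here and below, when $R_*$ is large.

By parity, $\la\cA((1-\chi_h)Z_0),\phi\ra=(3\rho_c+O(h))\theta$. The constraint, Lemma \ref{lem:op}(a) and \eqref{eq:wt} give
\[
\Lambda|\theta|\lesssim\Lambda\|N\|+\Lambda\|\tilde w\|^{1/2}\|\tilde w\|_\cV^{1/2}\lesssim R+\Lambda^{-1/2}T.
\]
For large $R_*$ it follows that
\begin{equation}\label{eq:T}
T\lesssim R+h^{-3/2}|U|.
\end{equation}
We have also shown that $\|w\|_\cD+\Lambda\|w\|_\cV+\Lambda|\theta|+|\Re z|\|Z\|\lesssim T$. Hence $|\ell(j)|\lesssim\|j\|^{1/2}\|j\|_\cV^{1/2}\lesssim T/K$, and the equation for $U$ gives
\begin{equation}\label{eq:zU}
K|z||U|\lesssim T.
\end{equation}
Since $K\lesssim h^{-3/2}$, the left-hand side of \eqref{eq:main} is $O(T)$. It remains to prove $T\lesssim R$.

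\medskip\noindent\textbf{Step 2. High frequencies: the bound on $U$.}
Suppose first that $|z|\ge C_1\la\xi\ra^{1/3}$, so that inertia dominates. Then
\[
h^{-3/2}\lesssim|z|^{3/4}+|\xi|^{1/2}\lesssim C_1^{-1/4}K|z|.
\]
For a large fixed $C_1$, \eqref{eq:T} and \eqref{eq:zU} give $T\lesssim R$.

Otherwise, take $R_*$ large depending on $C_1$. Then $|\xi|$ is large, $h\simeq|\xi|^{-1/3}$, and $\Lambda\simeq K^2\simeq h^{-1}$. We bound the friction on the condensate from below. Test the first equation with
\[
\zeta=h^{-3/2}\zeta_0(|q|/h)\,Y(q/|q|).
\]
Here $\zeta_0\ge0$ is a fixed bump function on $[1,2]$, and $Y$ is the normalized projection of $(\xi\cdot\omega)(U\cdot\omega)$, $\omega\in\mathbb S^2$, onto the spherical harmonics of degree two.

The functions $Z_0$ and $(\xi\cdot q)\psi$ are orthogonal to $\zeta$. The symmetric traceless part of $\xi\otimes U$ has norm at least $|\xi||U|/\sqrt2$. Therefore
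\[
|\la(\xi\cdot q)(U\cdot\phi),\zeta\ra|\gtrsim|\xi||U|h^{3/2}\simeq h^{-3/2}|U|.
\]
By Hardy's inequality, the terms containing $w$ are $O(h^{-1}\|w\|_\cV)$. With \eqref{eq:T}, this gives $T\lesssim R+h^{-1}\|w\|_\cV$.

We now use \eqref{eq:energy}, together with $\|Z\|\lesssim h^2T$, $|U|\lesssim h^{3/2}T$, $|F|\lesssim h^{1/2}R$ and $\|N\|\lesssim hR$. We find
\[
T^2\lesssim R^2+h^{-2}\|w\|_\cV^2\lesssim R^2+RT+hT^2.
\]
For large $R_*$ this implies $T\lesssim R$. We fix such an $R_*$.

\medskip\noindent\textbf{Step 3. Bounded frequencies.}
Let $|z|+|\xi|\le R_*$, so that $\Lambda\simeq K\simeq\la z\ra\simeq1$. Assume $\xi\ne0$. We have
\[
(z+i\xi\cdot q)Z_0=\big(z\theta+\tfrac23i\xi\cdot U\big)\psi+zU\cdot\phi+i\theta\,\xi\cdot q\,\psi+i(\xi\otimes U):A.
\]
The functions $\psi$, $\phi_i$, $q_i\psi$ and five components of $A$ are linearly independent. All norms on their span are equivalent. Measuring the first equation of \eqref{eq:res} in the dual space $\cV'$ therefore gives
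\[
(|z|+|\xi|)(|\theta|+|U|)\lesssim R+\|w\|_\cV.
\]
The same equation then bounds $\|Lw\|$, and \eqref{eq:main} follows. In particular $\e\|W\|\lesssim R+\|w\|_\cV$. Inserting this in \eqref{eq:energy}, with $\lambda$ small, gives $\|w\|_\cV\lesssim R/\e$.

If $\xi=0$, then $\|W\|^2\lesssim\|w\|^2+|e|^2+|\mom|^2$. So \eqref{eq:energy} gives $\|W\|+\|w\|_\cV\lesssim R$ directly, and the equation again bounds $\|Lw\|$.

\medskip\noindent\textbf{Step 4. Existence.}
Let $\mathsf P^\perp$ be the orthogonal projection onto $\phi^\perp$ in $(L^2)^3$. We look for $(g,U)\in\cV\times\C^3$ such that, for all $(g',U')$ in this space and $Z'=g'+U'\cdot\phi$,
\[
\la(z+i\xi\cdot q)Z,Z'\ra+n_0z\la U,U'\ra_{\C^3}+\rho_0\la\mathsf P^\perp(\cA g+N),\cA g'\ra=\la S,Z'\ra+\la F,U'\ra_{\C^3},
\]
with the added terms when $\xi=0$. By Lemma \ref{lem:op}(a), the form is coercive for large $\Re z$. Changing $z$ is a compact perturbation, so the problem is Fredholm of index zero for every $z$.

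Given a solution, define $\theta$ by $\mathsf P^\perp(\cA g+N)=\cA g+N-\theta\phi$, and put $w=g-\theta\psi$. Taking $U'=0$ gives the first equation of \eqref{eq:res}. Hence $Lw\in L^2$ and $w\in\cD_0$. Taking $g'=0$ and using Lemma \ref{lem:op}(c) gives the second equation. The estimates above show injectivity, so the problem is invertible. The inverse is holomorphic in $z$.
\end{proof}

\section{Uniform estimates for the rescaled equation}\label{sec:global}

\subsection{Function spaces}

For $k\in\mathbb Z^3$ and integers $l\ge0$, put $\xi=\e k$ and
\[
\omega_l=(l+1)\gamma,\qquad \Omega_l=\omega_l^{1/2}+\omega_l,\qquad b_l=\e+(l+1)^{-1/2},\qquad \alpha_{k,l}=e^{r|k|}\frac{(r|k|)^l}{l!}.
\]
The constant $\lambda$ is fixed in the proof of Proposition \ref{prop:lin}. With constants depending on $\lambda$,
\begin{equation}\label{eq:weights}
1+\omega_l^{-1/2}\simeq\frac{b_l}\e,\qquad \e(l+1)b_l\simeq\Omega_l,\qquad (l+1)b_l^2\simeq1+\omega_l,\qquad r|k|\alpha_{k,l}=(l+1)\alpha_{k,l+1}.
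\end{equation}
For a function $y$ of $\tau\in\R_+$ with values in a Hilbert space, define the following norms, which depend on $(k,l)$:
\begin{align*}
\|y\|_\sH&=(1+\omega_l)\|y\|_{L^2}+\|\dot y\|_{L^2},&
\|y\|_\sM&=\|y\|_{L^\infty}+\|\dot y\|_{L^2}+\big((l\gamma)^{1/2}+l\gamma\big)\|y\|_{L^2},\\
\|y\|_\sY&=\big(1+\omega_l^{1/4}+|\xi|^{1/3}\big)\|y\|_\sH+\|\dot y\|_{H^{1/4}},&
\|y\|_\sI&=\inf_{y=y_1+y_2}\big(\|y_1\|_{L^1}+\omega_l^{-1/2}\|y_2\|_{L^2}\big).
\end{align*}
Then $\|y\|_\sM\lesssim\|y\|_\sH\le\|y\|_\sY$. For each of these norms $\mathsf X$, set
\[
[F]_{\mathsf X}=\sum_{k,l}\alpha_{k,l}\big\|e^{(2-l)\gamma\tau}\widehat F_k\big\|_{\mathsf X}.
\]
A symbol $b$, $\Omega$ or $K$ inside the bracket multiplies the $(k,l)$ term by $b_l$, $\Omega_l$ or $\la\e k\ra^{1/6}$. The target space is indicated in parentheses when needed. Multiplication by $e^{-\gamma\tau}$ is bounded in all these norms.

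\begin{lemma}\label{lem:prod}
For every bounded bilinear product of the target spaces,
\begin{gather*}
[e^{2\gamma\tau}F_1F_2]_\sM\lesssim[F_1]_\sM[F_2]_\sM,\qquad [e^{2\gamma\tau}F_1F_2]_\sH\lesssim[F_1]_\sH[F_2]_\sM,\\
[e^{2\gamma\tau}F_1F_2]_\sY\lesssim[F_1]_\sY[F_2]_\sM+[F_1]_\sM[F_2]_\sY.
\end{gather*}
The two terms in the last estimate may use two different bounds for the product, as in Lemma \ref{lem:op}(d). A weight $b$ may be inserted on the left and on either factor. A weight $K$ may be inserted on the left and on both factors. Moreover, with or without the weight $K$,
\begin{equation}\label{eq:grad}
[\e b\,e^{-\gamma\tau}\nabla_xF]_\sH\lesssim[\Omega F]_\sH.
\end{equation}
\end{lemma}

\begin{proof}
The binomial theorem gives
\[
\alpha_{k_1+k_2,l}\le\sum_{l_1+l_2=l}\alpha_{k_1,l_1}\alpha_{k_2,l_2},
\]
and $e^{-l\gamma\tau}=e^{-l_1\gamma\tau}e^{-l_2\gamma\tau}$. It thus suffices to estimate a product $y_1y_2$ with indices $(k_1+k_2,l_1+l_2)$.

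This follows from the Leibniz rule and the subadditivity of the weights in the definitions of $\sH$, $\sM$ and $\sY$. For the fractional norm we use $\|\dot y_1y_2\|_{H^{1/4}}\lesssim\|\dot y_1\|_{H^{1/4}}\|y_2\|_\sM$. This holds by the difference-quotient characterization of $H^{1/4}$, because $\|y_2\|_\sM$ controls the $C^{1/2}$ norm. The weight $b_l$ is decreasing, and $K$ is submultiplicative up to a constant.

Estimate \eqref{eq:grad} follows from \eqref{eq:weights} by shifting $l$ to $l+1$.
\end{proof}

For $X=(w,\theta,U,\sigma)$ and $\mathcal S=(S,F,N,G)$ we define
\begin{align*}
\|X\|_{\mathbb E}&=[w]_{\sH(\cD)}+[w]_{\sY(\cV)}+[\e\theta]_\sY+[K(\theta,U)]_\sM+[K\pa_\tau U]_\sH\\
&\quad+[\Omega KU]_\sH+[\Omega Z]_{\sH(L^2)}+[bKe^{-2\gamma\tau}\sigma]_\sM,\\
\|\mathcal S\|_{\mathbb F}&=[S]_{(\sH\cap\sI)(L^2)}+[KF]_{\sH\cap\sI}+[N]_{\sH(\cV)}+[N]_{\sY(L^2)}+[bKG]_\sM.
\end{align*}
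The $\sI$ norms are omitted for the mode $k=0$. The density $\sigma$ is not required to decay, and the weight $b$ allows it to be less regular than the other unknowns.

\subsection{The linear estimate}

\begin{proposition}\label{prop:lin}
If $\lambda$ is small and $(S,F,N)|_{\tau=0}=0$, then \eqref{eq:lin} has a unique solution $X\in\mathbb E$ with zero initial data. It satisfies $\pa_\tau U|_{\tau=0}=0$ and $\|X\|_{\mathbb E}\lesssim\|\mathcal S\|_{\mathbb F}$.
\end{proposition}

\begin{proof}
\textbf{Step 1. The unknowns $w$, $\theta$, $U$.}
Fix $k$, and extend $S$, $F$, $N$ by zero to $\tau<0$. They vanish at $\tau=0$, and extension by zero is bounded on $H^{1/4}$. Hence their $\sH$ and $\sY$ norms are equivalent to the $L^2$ norms of their Laplace transforms on the line $\Re z=(l-2)\gamma$, with weights $\la z\ra$ and $\la z\ra\Lambda$ respectively.

Proposition \ref{prop:res} and the Paley--Wiener theorem give a solution supported in $\tau\ge0$. The functions $w$, $\theta$, $U$ and $\pa_\tau U$ are $H^1$ in time, so they vanish at $\tau=0$. Uniqueness follows from the energy identity.

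Fix $l$ as well. In this step the letters denote Fourier coefficients multiplied by $e^{(2-l)\gamma\tau}$, and $\mathcal R$ denotes the $(k,l)$ term of $\|\mathcal S\|_{\mathbb F}$ without the factor $\alpha_{k,l}$. Thus $\|\la z\ra R\|_{L^2}\lesssim\mathcal R$. For $k\ne0$, the computation leading to \eqref{eq:energy}, carried out in the time variable, gives
\[
\|W\|_{L^\infty}^2+\omega_l\|W\|_{L^2}^2+\|w\|_{L^2(\cV)}^2\lesssim\gamma\|W\|_{L^2}^2+\|N\|_{L^2}^2+\int_0^\infty(\|S\|+|F|)\|W\|\,\rd\tau.
\]
By \eqref{eq:main}, $\e\|W\|_{L^2}\lesssim\mathcal R+\|w\|_{L^2(\cV)}$. The constants so far are independent of $\lambda$. We fix $\lambda$ so small that the term $\gamma\|W\|_{L^2}^2$ can be absorbed. The last integral is $O(\mathcal R(\|W\|_{L^\infty}+\omega_l^{1/2}\|W\|_{L^2}))$ by the definition of $\sI$. Hence
\begin{equation}\label{eq:low}
\|W\|_{L^\infty}+\omega_l^{1/2}\|W\|_{L^2}+\|w\|_{L^2(\cV)}\lesssim\mathcal R.
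\end{equation}
For $k=0$, \eqref{eq:low} follows directly from Proposition \ref{prop:res}.

Now multiply \eqref{eq:main} by $\la z\ra$ and integrate its square along the line. The right-hand side is $O(\mathcal R)$ in $L^2$ by \eqref{eq:low}. Since $d\ge\e$, this bounds
\[
\|w\|_{\sH(\cD)},\qquad \|w\|_{\sY(\cV)},\qquad \e\|\theta\|_\sY,\qquad K\|\pa_\tau U\|_\sH.
\]
Since $|z|\lesssim\la z\ra d$, it also bounds $K\|(\dot\theta,\dot U)\|_{L^2}$.

The remaining terms in the $\mathbb E$ norm of $(w,\theta,U)$ are treated in three cases.
\begin{itemize}
\item If $|\xi|\ge1$ or $k=0$, then $d=1$ and $K(\theta,U)$ is bounded in $\sH$. The factor $\omega_l$ in $\Omega_l$ is controlled by the terms $|\Re z|\|Z\|$ and $K|z||U|$.
\item If $\omega_l\ge1$, then $d\simeq1$ and $|\Re z|\simeq\omega_l$, and the same argument applies.
\item If $0<|\xi|\le1$ and $\omega_l\le1$, then $K\simeq1$ and $\Omega_l\simeq\omega_l^{1/2}$. We use \eqref{eq:low} and the bound on time derivatives.
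\end{itemize}

\medskip\noindent\textbf{Step 2. The density.}
If $\dot y+l\gamma y=e^{-\gamma\tau}H$ and $y(0)=0$, then
\begin{equation}\label{eq:ode}
\|y\|_\sM\lesssim\|H\|_{L^2}+\|H\|_\sI.
\end{equation}
For $l\ge1$ this follows by multiplying by $\bar y$, and for $l=0$ by integrating.

The mode $\widehat\sigma_0$ vanishes. For $|\xi|>1$ we apply \eqref{eq:ode} to $y=e^{-l\gamma\tau}\widehat\sigma_k$. For $0<|\xi|\le1$ we first remove the acoustic part. Testing the first equation of \eqref{eq:lin} with $\frac23\psi$ gives, on nonzero modes,
\[
\pa_\tau\Big(\sigma-\frac e{c^2}\Big)=-\e\nabla_x\cdot\Big(m-\frac Q{c^2}\Big)+\e^2\nabla_x\cdot G-\frac2{3c^2}\la S,\psi\ra.
\]
The term $e$ is controlled by Step 1, and $\la S,\psi\ra$ is controlled in $L^2\cap\sI$.

In both ranges it remains to treat $\e^2\nabla_x\cdot G$ and a term $\e\nabla_x\cdot Y$. Here $Y=\mom$ if $|\xi|>1$, and $Y=m-Q/c^2$ if $|\xi|\le1$. By parity, $m$ and $Q$ depend only on $w$. So Step 1 gives $[KY]_\sH\lesssim\|\mathcal S\|_{\mathbb F}$ in both ranges. By \eqref{eq:weights},
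\begin{align*}
\alpha_{k,l}\,b_l(1+\omega_l^{-1/2})\,\e|k|&\lesssim\alpha_{k,l+1}(1+\omega_{l+1}),\\
\alpha_{k,l}\,b_l(1+\omega_l^{-1/2})\,\e^2|k|&\lesssim\alpha_{k,l+1}\,b_{l+1}\,\Omega_l.
\end{align*}
The factor $e^{(1-l)\gamma\tau}$ that appears in $H$ is the time weight of index $l+1$. The two contributions are therefore bounded by $[KY]_\sH$ and $[bKG]_\sM$.
\end{proof}

\subsection{The nonlinear terms}

We modify \eqref{eq:sys} by adding $-\e^{-2}(\cE\psi+\cP\cdot\phi)$ to the right-hand side of the first equation and $-\e^{-2}n_0\cP$ to that of the second. Put $a=\pa_\tau U+\e^2U\cdot\nabla_xU$. The modified system is \eqref{eq:lin} with $\mathcal S=\mathcal S(X)$ given by
\begin{align*}
S&=-\e^2U\cdot\nabla_xZ-\e(a+\e q\cdot\nabla_xU)\cdot\cA^*g-\e\sigma\cA^*\cdot j-(\cE-\bar e)\psi-(\cP-\bar\mom)\cdot\phi,\\
F&=-\e^2n_0U\cdot\nabla_xU-\e(\sigma-\ell(g))a+\e\sigma\ell(j)-n_0(\cP-\bar\mom),\\
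N&=\e\Gamma(g,g),\qquad G=-\sigma U,\qquad j=\cA w+N.
\end{align*}

\begin{lemma}\label{lem:nl}
The map $X\mapsto\mathcal S(X)$ is a sum of bounded bilinear and trilinear maps from $\mathbb E$ to $\mathbb F$, with norms independent of $\e$.
\end{lemma}

\begin{proof}
The norm $\|X\|_{\mathbb E}$ controls
\[
[g]_{\sM(\cD)},\qquad [\e g]_{\sH(\cD)},\qquad [\e g]_\sY\ \text{(target norm $|\cdot|_*$)},\qquad [K\ell(g)]_\sM,\qquad [\e KU]_\sH.
\]
Lemmas \ref{lem:op}(d) and \ref{lem:prod} then bound $N$ in $\sH(\cV)\cap\sY(L^2)$, and so they bound $j$ in the same space. Since $K|\ell(j)|\lesssim\|j\|_\cV+K^2\|j\|$, we also control $[K\ell(j)]_\sH$. The bound on $G$ is a direct application of Lemma \ref{lem:prod}.

By \eqref{eq:weights}, the $\sH\cap\sI$ norm is dominated by $[\e^{-1}b\,\cdot\,]_\sH$. We estimate $S$ and $F$ in this stronger norm. For the transport terms, \eqref{eq:grad} gives
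\begin{align*}
[\e b\,U\cdot\nabla_xZ]_\sH&\lesssim[U]_\sM[\Omega Z]_\sH,\\
[\e b\,(q\cdot\nabla_xU)\cdot\cA^*g]_\sH&\lesssim[\Omega U]_\sH[g]_{\sM(\cD)},\\
[\e bK\,U\cdot\nabla_xU]_\sH&\lesssim[KU]_\sM[\Omega KU]_\sH.
\end{align*}
The product of two decaying factors supplies the extra $e^{-\gamma\tau}$ that \eqref{eq:grad} requires. Since $b\ge\e$, the last bound also controls $[Ka]_\sH$. Next, using $b\le2$,
\begin{align*}
[b\,a\cdot\cA^*g]_\sH+[bK\ell(g)a]_\sH&\lesssim[Ka]_\sH\big([g]_{\sM(\cD)}+[K\ell(g)]_\sM\big),\\
[b\,\sigma\cA^*\cdot j]_\sH+[bK\sigma a]_\sH+[bK\sigma\ell(j)]_\sH&\lesssim[bKe^{-2\gamma\tau}\sigma]_\sM\big([j]_{\sH(\cV)}+[Ka]_\sH+[K\ell(j)]_\sH\big).
\end{align*}

Finally, $\cP-\bar\mom=\e\,\overline{\sigma U}$ and $\cE-\bar e=\frac\e3\overline{2U\cdot m+\rho|U|^2}$. These terms have only the mode $k=0$. For this mode only $l=0$ occurs, $b_0\ge1$, and no $\sI$ norm is required. Each term contains the factor $\e U$, which is bounded in $\sH$.
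\end{proof}

\subsection{Proof of Theorem \ref{thm:global}}

We first lift the initial data. Let $U'_\ini$ be the value of $\pa_\tau U|_{\tau=0}$ given by the second equation of \eqref{eq:sys}. Since $|\cdot|_r$ is an algebra norm and $n$ is close to $n_0$, we have $|U'_\ini|_{3r}\lesssim\delta_\ini$. Choose a smooth $\chi(\tau)$, supported in $[0,1]$ and equal to $1$ near $0$, and choose $\zeta\in\cV^3$ with $\la\zeta,\phi\ra=1$. Put $v=\tau e^{-\tau L}g'_\ini$ and
\begin{gather*}
w^0=\chi(w_\ini+v),\qquad \theta^0=\chi\theta_\ini,\qquad U^0=\chi(U_\ini+\tau U'_\ini),\qquad
\sigma^0=\sigma_\ini-\e\int_0^\tau\nabla_x\cdot\mom^0,\\
N^0=\chi\big(\e\Gamma(g_\ini,g_\ini)-\la\cA v,\phi\ra\zeta\big),\qquad G^0=0.
\end{gather*}
Since $g'_\ini\in\cV=\operatorname{Dom}(L^{1/2})$, the spectral theorem gives
\[
\chi v\in H^1(\R_+;\cD_0)\cap H^2(\R_+;L^2)\subset H^{3/2}(\R_+;\cV).
\]
Admissibility gives $\la\cA w^0+N^0,\phi\ra=0$. Define $S^0$ and $F^0$ so that $X^0=(w^0,\theta^0,U^0,\sigma^0)$ solves \eqref{eq:lin} with sources $\mathcal S^0=(S^0,F^0,N^0,G^0)$.

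These sources are supported in $[0,1]$, so their $\sI$ norms are bounded by their $L^2$ norms. Every $(k,l)$ term is at most a fixed polynomial in $|k|$ and $l$ times $\alpha_{k,l}$ times the norm of the $k$th Fourier coefficient of the data. Also, $\sum_l\alpha_{k,l}(1+l+|k|)^{C}\lesssim e^{3r|k|}$ for fixed $C$. Hence
\[
\|X^0\|_{\mathbb E}+\|\mathcal S^0\|_{\mathbb F}\lesssim\delta_\ini.
\]

Consider the real-valued $X\in\mathbb E$ for which $(w,\theta,U,\pa_\tau U,\sigma)$ has the same value at $\tau=0$ as for $X^0$. They form a closed affine set. For such $X$, the first three components of $\mathcal S(X)-\mathcal S^0$ vanish at $\tau=0$. This follows from the definitions of $g'_\ini$ and $U'_\ini$, and from $\cP=\cE=0$ at $\tau=0$.

Let $\mathcal G$ be the solution operator of Proposition \ref{prop:lin}. By Lemma \ref{lem:nl}, the map
\[
X\longmapsto X^0+\mathcal G\big(\mathcal S(X)-\mathcal S^0\big)
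\]
is a contraction on the part of this affine set where $\|X\|_{\mathbb E}\le C\delta$, if $\delta$ is small. Its fixed point solves the modified system, and $\|X\|_{\mathbb E}\lesssim\delta_\ini$.

Repeating the computation of Lemma \ref{lem:cons} with the added terms gives
\[
\pa_\tau\cP=-\rho_0\cP,\qquad \pa_\tau\cE=-\tfrac23\|\psi\|^2\cE-\tfrac23\e\rho_0\,\bar U\cdot\cP.
\]
Thus $\cP\equiv0$ and $\cE\equiv0$, and $X$ solves \eqref{eq:sys}. Conversely, every solution of \eqref{eq:sys} in the ball with these data is a fixed point, which gives uniqueness.

The terms with $l=0$ in $\|X\|_{\mathbb E}$ give \eqref{eq:sup} and \eqref{eq:L2}, since $\gamma\tau=\lambda t$ and $\rd t=\e^2\rd\tau$. Hence $n\ge n_0/2$, and Lemma \ref{lem:cons} shows that $\ff$ is a condensed solution. Finally, $\pa_t\rho=-\nabla_x\cdot(\rho U+m)$ decays exponentially. So $\rho$ converges exponentially fast, while $g$ and $U$ tend to zero. \qed

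\section{Derivation of the limit system}\label{sec:limit}

We return to the time $t$ and prove Theorem \ref{thm:limit}. We use the following terminology for families indexed by $\e$. Every bound is required in $H^s_x$ for all $s$, with values in $L^2_q$ where appropriate.
\begin{itemize}
\item $\mathcal B$ is the set of families bounded in $L^1\cap L^\infty(\R_+)$.
\item $\cO$ is the set of families of size $O(\e)$ in $L^1(\R_+)$.
\item $\cN=\cO+\e\pa_t\mathcal B$. We write $Y_1\equiv Y_2$ if $Y_1-Y_2\in\cN$.
\item A family is \emph{slow} if it is bounded in $L^\infty(\R_+)$ and its time derivative is bounded in $L^1(\R_+)$.
\end{itemize}
The class $\cN$ is stable under multiplication by slow families, because $y\,\e\pa_tb=\e\pa_t(yb)-\e b\,\pa_ty$.

By \eqref{eq:sup} and \eqref{eq:L2}, we have $U,g\in\mathcal B$ and $w,m,Q,\Pi,\cA^*\cdot j\in\cO$. The families $\sigma$ and $\e\pa_t\sigma$ are bounded in $L^\infty(\R_+)$, and $\e\Dt U$ is bounded in $L^1\cap L^2(\R_+)$. In particular $\e\Dt U\cdot m\in\cO$.

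\subsection{Acoustic modes}

Write $\mom/\rho_0=v+\nabla_x\varphi$ with $v=\mP\mom/\rho_0$. Equations \eqref{eq:mom} and \eqref{eq:en} give
\begin{gather}
\pa_t\mom+\e^{-1}\nabla_xe+\e\sigma\pa_tU+\rho_0U\cdot\nabla_xU+\e^{-1}\nabla_x\cdot\Pi\in\cO,\label{eq:momO}\\
\e\pa_t\mom+\nabla_xe\in\cO,\qquad \e\pa_te+c^2\nabla_x\cdot\mom\in\cO.\label{eq:ac}
\end{gather}
By \eqref{eq:ac},
\begin{equation}\label{eq:N}
\nabla_xe\equiv0,\qquad \nabla_x\cdot U\equiv0,\qquad \nabla_x\varphi\equiv0,\qquad e\,\nabla_x\cdot U\equiv-\frac{\e\pa_te^2}{2\rho_0c^2}\equiv0.
\end{equation}
Since $e-\frac23\|\psi\|^2\theta\in\cO$, we also have $\nabla_x\theta\equiv0$. Applying $\mP$ to \eqref{eq:momO} shows that $v$ is slow.

Combining the mass equation with \eqref{eq:en}, we obtain
\begin{equation}\label{eq:nO}
\Dt\fn^\e+\Big(\fn^\e-\frac{2e}{3c^2}\Big)\nabla_x\cdot U+\e^{-1}\nabla_x\cdot\Big(m-\frac Q{c^2}\Big)\in\cO.
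\end{equation}
Hence $\fn^\e$ is slow as well.

\subsection{Constitutive fluxes}

Let $Y$ be a component of $A$, $\phi$ or $|q|^2\phi$, and let $\widetilde Y=L^{-1}Y\in\cD_0$. Since $L$ commutes with orthogonal transformations, $\widetilde Y$ has the parity of $Y$ and is orthogonal to radial functions. Therefore
\[
\e^{-1}\la g,Y\ra=\e^{-1}\la Lw,\widetilde Y\ra=\e^{-1}\la\cA^*\cdot j,\widetilde Y\ra-\la\cA^*\cdot\Gamma(g,g),\widetilde Y\ra.
\]
Replacing $g$ by $\theta\psi$ changes the last term by an element of $\cO$. After this replacement the term vanishes, because $\cA^*\cdot\Gamma(\psi,\psi)$ is radial.

The first equation of \eqref{eq:sys} gives $\e\pa_tZ+q\cdot\nabla_xZ+\e^{-1}\rho_0\cA^*\cdot j\in\cO$. Using $\nabla_x\theta\equiv0$, we find
\[
\e^{-1}\la g,Y\ra\equiv-\rho_0^{-1}\la(q\cdot\nabla_xU)\cdot\phi,\widetilde Y\ra.
\]
The right-hand side vanishes for odd $Y$. By isotropy,
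\[
\la A_{ij},L^{-1}A_{kl}\ra=\rho_0^2\nu\big(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\tfrac23\delta_{ij}\delta_{kl}\big).
\]
We conclude that
\begin{equation}\label{eq:flux}
\e^{-1}m\equiv0,\qquad \e^{-1}Q\equiv0,\qquad \e^{-1}\Pi\equiv-\rho_0\nu\big(\nabla_xv+\nabla_xv^T\big).
\end{equation}

\subsection{Passage to the limit}

We have $U-v-\nabla_x\varphi\in\cO$, and $\nabla_x\varphi\cdot\nabla_x\nabla_x\varphi$ is a gradient. Since $v$ is slow, \eqref{eq:N} gives $\mP(U\cdot\nabla_xU)\equiv\mP(v\cdot\nabla_xv)$.

Next, $\e\sigma\pa_tm=\e\pa_t(\sigma m)-m\,\e\pa_t\sigma\equiv0$. With \eqref{eq:ac} and the slowness of $\fn^\e$, this gives
\[
\rho_0\,\e\sigma\pa_tU\equiv-\sigma\nabla_xe=-\fn^\e\nabla_xe-\frac{\nabla_xe^2}{2c^2}\equiv-\frac{\nabla_xe^2}{2c^2},
\]
which is annihilated by $\mP$. Insert these relations and \eqref{eq:flux} in \eqref{eq:momO} and \eqref{eq:nO}. Since $\fu^\e-v\in\e\mathcal B$, we obtain
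\begin{align*}
\pa_t\fu^\e+\mP(\fu^\e\cdot\nabla_x\fu^\e)-\nu\Delta_x\fu^\e&=o_1+\e\pa_t\beta_1,\\
\pa_t\fn^\e+\fu^\e\cdot\nabla_x\fn^\e&=o_2+\e\pa_t\beta_2,
\end{align*}
with $o_i\in\cO$ and $\beta_i\in\mathcal B$. Because $\cP=0$, the field $\fu^\e$ has zero mean. We may therefore take $o_1$ and $\beta_1$ divergence free with zero mean.

The initial velocity is small, analytic and of zero mean. By the classical small-data theory, \eqref{eq:limit} has a global smooth solution with $\fu\in\mathcal B$. The difference $y=\fu^\e-\e\beta_1-\fu$ satisfies
\[
\pa_ty+\mP(\fu\cdot\nabla_xy+y\cdot\nabla_x\fu^\e)-\nu\Delta_xy=o_3\in\cO,\qquad \|y(0)\|_{H^s}\lesssim\e.
\]
For $s\ge3$, the usual commutator estimate and Poincar\'e's inequality give
\[
\frac{\rd}{\rd t}\|y\|_{H^s}+\nu\|y\|_{H^s}\le C_s\big(\|\fu\|_{H^{s+1}}+\|\fu^\e\|_{H^{s+1}}\big)\|y\|_{H^s}+\|o_3\|_{H^s}.
\]
The coefficient on the right is integrable in time, uniformly in $\e$. Hence $\fu^\e-\fu\in\e\mathcal B$.

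Then $y'=\fn^\e-\e\beta_2-\fn$ satisfies $\pa_ty'+\fu\cdot\nabla_xy'\in\cO$, and $y'(0)=O(\e)$. Since $\fu\in\mathcal B$, the transport estimate gives $\sup_t\|y'\|_{H^s}\le C_s\e$. This proves \eqref{eq:rate}.

Suppose finally that the initial data converge in $L^2$. By the uniform analytic bounds they converge in every $H^s$, and the corresponding solutions of \eqref{eq:limit} converge too. Elements of $\cN$ tend to zero in the sense of distributions, and $\bar e=O(\e)$ because $\cE=0$. Hence $e$, $\theta$, $g$ and $\nabla_x\varphi$ tend to zero. It follows that $U\to\fu$ and
\[
\frac{n-n_0}\e=\fn^\e+\frac e{c^2}-\ell(g)\longrightarrow\fn.
\]
The limit of the measure is obtained by expanding
\[
\ff=\big(B+\e\sqrt\mu\,g\big)(p-\e U)\,\rd p+n\,\delta_{\e U}
\]
to first order against a test function. This completes the proof of Theorem \ref{thm:limit}. \qed

\end{document}
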